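\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathscr G}
\newcommand{\M}{\mathscr M_{1,1}}
\newcommand{\rH}{\mathrm H}
\newcommand{\Hf}{\mathrm H^1_{\mathrm f}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\ME}{\mathsf{ME}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
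\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\ord}{ord}

\title[Depth, weight and the Bloch-Kato conjecture]
{A short proof that the depth-weight compatibility implies the Bloch-Kato conjecture for full-level cuspforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11F11, 11F80}
\keywords{Mixed Tate motive, Siegel unit, Euler system, Selmer group}

\begin{document}
\begin{abstract}
Let $p$ be any prime and let $f$ be a Hecke eigen cuspform of full level and weight $k$. Sakugawa deduced the Bloch-Kato conjecture for the $p$-adic representation of $f$ at $s=0$ from the hypothesis that the depth filtration of the motivic Lie algebra over $\Z$ agrees with its elliptic weight filtration. We give a short proof of this theorem. It rests on one explicit three-step sheaf on the moduli stack of elliptic curves and on an inclusion-exclusion identity for lattices. Only one inclusion of the hypothesis is used, in depth three and degree $-2k$.
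\end{abstract}
\maketitle

\section{Introduction}
The order of vanishing of a motivic $L$-function is expected to be the dimension of a Selmer group. The precise prediction is the following.

\begin{conjecture}[Bloch-Kato \cite{BK}; cf.\ {\cite[Conjecture 1.1]{Sak}}]\label{conj}
For an irreducible geometric representation $V$ of $\mathrm{Gal}(\overline\Q/\Q)$ over a $p$-adic field $\K$, the function $L(V,s)$ extends meromorphically to $\mathbf C$ and
\[
\ord_{s=0}L(V,s)=\dim_\K\Hf(\Q,V^\vee(1))-\dim_\K\rH^0(\Q,V^\vee(1)).
\]
\end{conjecture}

Sakugawa \cite{Sak} found that a case of this conjecture is governed by multiple zeta values. Let $\ft_*$ be the graded fundamental Lie algebra of mixed Tate motives over $\Z$, and put $\ft_{*,p}=\ft_*\otimes\Q_p$. The depth of multiple zeta values gives a filtration $D^\bullet$ of $\ft_{*,p}$. The mixed elliptic sheaves of Hain and Matsumoto \cite{HM20} give a second one, the global weight filtration $W_\bullet$ (see Section \ref{sec2}). The \emph{depth-weight compatibility hypothesis} asserts that
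\begin{equation}\label{hyp}
W_n\ft_{2m,p}=D^{m-n}\ft_{2m,p}\qquad\text{for all } m,n<0.
\end{equation}
The main theorem of \cite{Sak} says that \eqref{hyp} implies Conjecture \ref{conj} for the representation $V_f$ of weight $k-1$ attached to any full-level Hecke eigen cuspform $f$ of weight $k$. We reprove it in the following slightly stronger form.

\begin{theorem}\label{main}
Let $p$ be a prime and let $f$ be a full-level Hecke eigen cuspform of weight $k$. Suppose that
\begin{equation}\label{weak}
D^3\ft_{-2k,p}\subset W_{-k-3}\ft_{-2k,p},
\end{equation}
which is a part of \eqref{hyp} for $(m,n)=(-k,-k-3)$. Then Conjecture \ref{conj} holds for $V_f$, both sides being equal to one.
\end{theorem}

The point $s=0$ is not critical for $L(f,s)$. At a critical point where the $L$-value is non-zero, Kato \cite{Kat04} proved the conjecture by showing, through his explicit reciprocity law, that the bottom class of his Euler system does not vanish. Sakugawa's idea is to obtain the non-vanishing at $s=0$ from the Ihara-Takao relations in $\ft_*$. These force cup products of Eisenstein classes to span a large space, the cup products are Kato's classes up to an Euler factor, and a dimension count then reaches every eigenform.

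We keep this strategy and, as in \cite{Sak}, we quote the Ihara-Takao relations, Kato's Euler system and the Euler system bound. What we change is the proof of the two steps that connect them.

The first step is the lower bound for cup products. In \cite{Sak} it is derived from the structure of the fundamental Lie algebra of mixed elliptic sheaves. That argument uses weighted completions, a bigrading, generators, second homology, a monodromy argument invoking Brown's theorem \cite{Br12}, and \cite[Theorem 29.4]{HM20}. We use none of these. A linear relation among cup products defines a three-step sheaf, and we evaluate a commutator on one of its vectors (Proposition \ref{sheaf}). This is a concrete form of the familiar duality between cup products and quadratic relations, for which see \cite[Section 18]{HM20}.

The second step is the comparison with Kato's classes. In \cite{Sak} it goes through Beilinson's Eisenstein symbol, a comparison from Gealy's thesis, and three push-forwards computed with Eisenstein series and Bernoulli polynomials. We instead \emph{define} the Eisenstein classes as moments of the measure of Siegel units. The Euler factor then comes from counting the lines of $\mathbf F_p^2$ that contain two given vectors (Subsection \ref{euler}).

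The description of Kato's construction by measures is due to Colmez \cite{Col} (see also \cite{Wang}). Kings \cite{Kings} identified such moments with Eisenstein classes and evaluated them at the cusps, and Nakamura \cite{Nak} made a related computation for the Tate curve. Our Lemma \ref{cusp} is a level-one version of their calculation. It uses the one substantial input that is not quoted in \cite{Sak}, namely the classical non-vanishing of Soul\'e's characters.

The paper is organized as follows. Section \ref{sec2} recalls the objects that appear in the hypothesis. Section \ref{sec3} constructs the Eisenstein classes, and Section \ref{sec4} bounds the span of their cup products from below. Section \ref{sec5} contains the comparison with Kato's classes and the proof of Theorem \ref{main}.

\subsection*{Notation}
We write $\G_F$ for the absolute Galois group of a field $F$. Cohomology of profinite groups is continuous cohomology. We fix a basis $(\zeta_{p^r})_r$ of $\Z_p(1)$ and use it to identify the space underlying $M(r)$ with that of $M$. The Kummer class modulo $p^r$ of a unit $u$ is denoted by $\kappa_r(u)$.

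We fix an even integer $k\geq12$. Let $\mathcal B_k$ be the set of normalized full-level eigen cuspforms of weight $k$. Put
\[
A=\{a\in2\Z\mid 2\leq a<k/2-1\},\qquad a'=k-2-a\quad(a\in A).
\]
Note that no $a'$ belongs to $A$. Conjecture \ref{conj} is insensitive to enlarging $\K$, so we take $\K$ to contain the Hecke eigenvalues $a_\ell(f)$ of all $f\in\mathcal B_k$.

\section{Mixed elliptic sheaves and the depth filtration}\label{sec2}
In this section, we recall the setting of \cite{Sak} in terms of representations of the fundamental group.

\subsection{The definition}
Let $E$ be the universal elliptic curve over the moduli stack $\M$ over $\Q$. The Tate curve defines a base point, and we have
\[
\Pi:=\pi_1^{\text{\'et}}(\M)=\Gamma\rtimes\G_\Q\ \supset\ \Pi_\infty:=\G_{\Q(\!(q)\!)}=I\rtimes\G_\Q,
\]
where $\Gamma=\widehat{\mathrm{SL}_2(\Z)}$, $I=\widehat\Z(1)$, and $\G_\Q$ acts on the coefficients of Puiseux series. We identify smooth $\Q_p$-sheaves on $\M$ with representations of $\Pi$.

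Let $\Lambda$ be the $p$-adic Tate module of $E$, with its basis $X=(\zeta_{p^r})_r$, $Y=(q^{1/p^r})_r$. The map $\Pi\to\mathrm{GL}(\Lambda)$ is surjective. Put $\Lambda_\Q=\Lambda\otimes\Q$ and $S^n=\Sym^n\Lambda_\Q$. As a $\G_\Q$-module, $S^n(r)$ is the direct sum of the lines $\Q_pX^iY^{n-i}\cong\Q_p(i+r)$. We say that $S^n(r)$ has \emph{weight} $-n-2r$.

\begin{definition}
A representation $F$ of $\Pi$ is \emph{mixed elliptic} if
\begin{itemize}
\item it has a finite $\Pi$-stable increasing filtration $W_\bullet F$ such that each $\Gr^W_wF$ is a direct sum of modules $S^n(r)$ of weight $w$, and
\item its restriction to $\G_\Q$ is unramified outside $p$ and crystalline at $p$.
\end{itemize}
These representations form a Tannakian category $\ME_p(\M)$. Those on which $\Gamma$ acts trivially form the category $\MT_p(\Z)$ of $p$-adic mixed Tate modules over $\Z$.
\end{definition}

Restriction to $\G_\Q$ is a functor $\ME_p(\M)\to\MT_p(\Z)$. We write $W^\infty_\bullet F$ for the weight filtration of the restriction of $F$, and $\Gr^\infty F$ for the associated graded space. The next standard lemma will take care of all local conditions.

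\begin{lemma}\label{local}
Let $M$ be a $p$-adic representation of $\G_\Q$ that is unramified outside $p$ and crystalline at $p$. Assume that $\mathrm{Fil}^0D_\dR(M)=0$ and that $\rH^0(\Q_\ell,M^\vee(1))=0$ for every prime $\ell$. Then
\[
\Hf(\Q,M)=\rH^1(\Z[1/p],M)=\rH^1(\Q,M).
\]
In particular, if $M\in\MT_p(\Z)$ has only constituents $\Q_p(r)$ with $r\geq2$, then every extension of $\G_\Q$-modules $0\to M\to M'\to\Q_p\to0$ lies in $\MT_p(\Z)$.
\end{lemma}
\begin{proof}
Local duality gives $\rH^2(\Q_\ell,M)=0$. By the local Euler characteristic formula, $\dim\rH^1(\Q_\ell,M)-\dim\rH^0(\Q_\ell,M)$ is $0$ for $\ell\neq p$ and $\dim M$ for $\ell=p$. The same holds with $\Hf$ in place of $\rH^1$, by \cite[Corollary 3.8.4]{BK} when $\ell=p$. Hence $\Hf(\Q_\ell,M)=\rH^1(\Q_\ell,M)$ for all $\ell$.
\end{proof}

\subsection{The two filtrations}\label{filt}
The Lie algebra $\ft_*$ is freely generated by elements $\sigma_m\in\ft_{-2m}$, one for each odd $m\geq3$ \cite{DG}. The $p$-adic realization identifies $\ft_{*,p}$ with the graded fundamental Lie algebra of $\MT_p(\Z)$ \cite{HM03}. Thus $\ft_{*,p}$ acts on $\Gr^\infty M$ for $M\in\MT_p(\Z)$, compatibly with gradings, morphisms and Tate twists, and the action is zero exactly when $M$ is semisimple.

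Consider an extension of $\Q_p$ by $\Q_p(m)$ with class $s\in\rH^1(\Q,\Q_p(m))$, where $m\geq3$ is odd. Then $\sigma_m$ maps $\Q_p$ to $\Q_p(m)$ by a scalar $\langle\sigma_m,s\rangle$, which is linear in $s$. The other generators act by zero for reasons of degree. Therefore
\begin{equation}\label{pair}
s\neq0\ \Longrightarrow\ \langle\sigma_m,s\rangle\neq0.
\end{equation}

Let $\fu$ be the Lie algebra of the prounipotent radical of the Tannakian group of $\ME_p(\M)$. Let $W_n\fu$ consist of the elements that send $W_iF$ into $W_{i+n}F$ for all $i$ and all mixed elliptic $F$, and define $W^\infty_n\fu$ in the same way. The \emph{global weight filtration} of $\ft_{*,p}$ is the inverse image of the filtration induced by $W_\bullet\fu$ under the natural map $\ft_{*,p}\to\Gr^{W^\infty}_*\fu$. We need only the following immediate consequence of this definition. For a mixed elliptic $F$,
\begin{equation}\label{kill}
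F=W_0F\ \text{ and }\ W_nF=0\quad\Longrightarrow\quad W_n\ft_{*,p}\ \text{ annihilates }\ \Gr^\infty F.
\end{equation}

The action on the fundamental group of $\mathbf P^1\setminus\{0,1,\infty\}$ gives a linear map from $\ft_*$ to the free Lie algebra on $x_0,x_1$. The \emph{depth filtration} $D^d\ft_*$ is the inverse image of the span of the Lie words of degree at least $d$ in $x_1$. It enters only through the following theorem.

\begin{theorem}[Ihara-Takao \cite{Ih}; see also \cite{Schn}, {\cite[Section 7]{Br21}}]\label{IT}
The space
\[
R=\Bigl\{(\rho_a)\in\Q^A\ \Bigm|\ \sum_{a\in A}\rho_a[\sigma_{a+1},\sigma_{a'+1}]\in D^3\ft_{-2k}\Bigr\}
\]
is isomorphic to the space of restricted even period polynomials of degree $k-2$. In particular, $\dim_\Q R=\#\mathcal B_k$.
\end{theorem}

\section{Eisenstein classes}\label{sec3}
\subsection{The measure of Siegel units}
Fix an integer $c>1$ prime to $6p$. By \cite[Proposition 1.3]{Kat04}, every elliptic curve $E'$ over a scheme carries a canonical unit ${}_c\theta_{E'}$ on $E'\setminus E'[c]$. These units are compatible with base change and with norms along isogenies of degree prime to $c$. On the Tate curve,
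\begin{equation}\label{theta}
{}_c\theta(t)=q^{\frac{c^2-1}{12}}(-t)^{\frac{c-c^2}{2}}\frac{\gamma(t)^{c^2}}{\gamma(t^c)},\qquad
\gamma(t)=\prod_{n\geq0}(1-q^nt)\prod_{n\geq1}(1-q^nt^{-1}).
\end{equation}

Let $U$ be the union of the unit groups of the pointed connected finite \'etale covers of $\M$. It is a divisible discrete $\Pi$-module. A lattice $L\subset\Lambda_\Q$ is the Tate module of an elliptic curve $E_L$ over such a cover, isogenous to $E$ by an isogeny of $p$-power degree, and $E_L[p^\infty]=\Lambda_\Q/L$. For $x\in\Lambda_\Q\setminus L$, put
\[
\theta(x+L)={}_c\theta_{E_L}(x\bmod L)\in U.
\]
The norm compatibility says that $\theta(x+L)$ is the product of the $\theta(y+L')$ over the cosets $y+L'\subset x+L$, for any lattice $L'\subset L$. So $\theta$ is a $\Pi$-equivariant homomorphism $\mathcal S\to U$, where $\mathcal S$ is the group of locally constant, compactly supported functions $\Lambda_\Q\setminus\{0\}\to\Z$. Since $E_{pL}\cong E_L$, we also have $\theta(px+pL)=\theta(x+L)$.

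The abelian group $\mathcal S$ is free, so $\theta$ has a lift $\tilde\theta$ to the middle term of the Kummer sequence
\[
0\to\Z_p(1)\to\varprojlim_{u\mapsto u^p}U\to U\to0.
\]
The cocycle $g\mapsto g\tilde\theta g^{-1}-\tilde\theta$ defines a class
\[
\nu\in\rH^1\bigl(\Pi,\Hom(\mathcal S,\Z_p(1))\bigr),
\]
which is independent of the lift. Its coefficient module is the module of $\Z_p(1)$-valued measures on $\Lambda_\Q\setminus\{0\}$, with the topology of pointwise convergence. By uniform approximation, such a measure integrates every continuous, compactly supported function on $\Lambda_\Q$ that vanishes at $0$.

\begin{definition}
For even $a\geq2$, the \emph{Eisenstein class} $\eps_a$ is the moment
\[
\eps_a=\int_\Lambda x^a\,d\nu\in\rH^1(\Pi,S^a(1)).
\]
\end{definition}

Like $\theta$, the class $\nu$ is invariant under $x\mapsto px$. Hence
\begin{equation}\label{scale}
\int_{p\Lambda}x^a\,d\nu=p^a\eps_a.
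\end{equation}

\subsection{Restriction to the cusp}
Put $\G_\infty=\G_{\Q(\mu_{p^\infty})}$. For even $a\geq2$, the \emph{Soul\'e character} $\chi_{a+1}\colon\G_\infty\to\Z_p$ is defined by
\[
\chi_{a+1}\equiv\sum_{i\in(\Z/p^r\Z)^\times}i^a\,\kappa_r(1-\zeta_{p^r}^i)\pmod{p^r}\qquad(r\geq1).
\]
It is non-zero. For odd $p$ this is Soul\'e's theorem \cite{So81,So87}, of which \cite{IS} gives an exposition. For $p=2$, the character $\chi_{a+1}$ modulo $4$ is the Kummer character of $(1-\zeta_4)(1+\zeta_4)=2$, which is non-zero because $\sqrt[4]{2}$ lies in no abelian extension of $\Q$.

\begin{lemma}\label{cusp}
The restriction of $\eps_a$ to $\G_\Q$ is $s_aX^a$ for a non-zero class $s_a\in\rH^1(\Q,\Q_p(a+1))$.
\end{lemma}
\begin{proof}
Restriction from $\rH^1(\Q,\Q_p(m))$ to $\Hom(\G_\infty,\Q_p)$ is injective for $m\neq0$. So it suffices to prove that
\begin{equation}\label{soule}
(1-p^a)\,\eps_a|_{\G_\infty}=(c^2-c^{-a})\,\chi_{a+1}X^a.
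\end{equation}
By \eqref{scale}, the left side is the integral of $x^a$ over $\Lambda\setminus p\Lambda$. As $\G_\infty$ acts trivially on $\Lambda$, this integral is congruent modulo $p^r$ to
\[
\sum_{i,j}\kappa_r\bigl({}_c\theta(\zeta_{p^r}^iq^{j/p^r})\bigr)\,(iX+jY)^a,
\]
where $0\leq i,j<p^r$ and $i,j$ are not both divisible by $p$. Let $\zeta\in\mu_{p^\infty}$. The group $\G_\infty$ fixes all $p$-power roots of $q$ and of $\pm\zeta$. By the binomial series, it also fixes those of $1-\zeta q^e$ for $e\neq0$. In \eqref{theta}, a factor with $e=0$ occurs only when $j=0$ and $n=0$. Thus the sum equals
\[
\sum_{i\in(\Z/p^r\Z)^\times}\bigl(c^2\kappa_r(1-\zeta_{p^r}^i)-\kappa_r(1-\zeta_{p^r}^{ci})\bigr)\,i^aX^a,
\]
and \eqref{soule} follows.
\end{proof}

From now on, $\eps_a$ and $s_a$ also denote cocycles, chosen so that $\eps_a(g)=s_a(g)X^a$ for $g\in\G_\Q$. We put $\alpha_a=\langle\sigma_{a+1},s_a\rangle$. By \eqref{pair}, we have $\alpha_a\neq0$.

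\section{A lower bound for cup products of Eisenstein classes}\label{sec4}
Multiplication of polynomials gives cup products
\[
\eps_a\cup\eps_{a'}\in\rH^2(\Pi,S^{k-2}(2))\qquad(a\in A).
\]
Let $C$ be their $\Q_p$-span. In this section, we bound $\dim C$ from below and show that $C$ is cuspidal.

\subsection{The sheaf attached to a relation}
\begin{proposition}\label{sheaf}
Let $(\lambda_a),(\rho_a)\in\Q_p^A$ satisfy
\[
\sum_a\lambda_a\,\eps_a\cup\eps_{a'}=0,\qquad
\sum_a\rho_a[\sigma_{a+1},\sigma_{a'+1}]\in W_{-k-3}\ft_{-2k,p}.
\]
Then $\sum_a\alpha_a\alpha_{a'}\lambda_a\rho_a=0$.
\end{proposition}
\begin{proof}
Define an extension $0\to S^{k-2}(2)\to N\to\bigoplus_{a\in A}S^{a'}(1)\to0$ of $\Pi$-modules by
\[
g\bigl(w,(P_a)_a\bigr)=\Bigl(gw+\sum_a\lambda_a\eps_a(g)\cdot gP_a,\ (gP_a)_a\Bigr).
\]
Its connecting homomorphism sends the class $(\eps_{a'})_a$ to $\sum_a\lambda_a\eps_a\cup\eps_{a'}=0$. So the cocycle $(\eps_{a'})_a$ lifts to a cocycle $\eta$ with values in $N$. Let
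\[
F=N\oplus\Q_pe,\qquad ge=e+\eta(g),
\]
be the corresponding extension of $\Q_p$ by $N$.

We check that $F$ is mixed elliptic. Its three layers $\Q_p$, $\bigoplus_aS^{a'}(1)$ and $S^{k-2}(2)$ have weights $0>-a'-2>-k-2$. Hence $F$ has a weight filtration with $W_0F=F$ and $W_{-k-3}F=0$. As a $\G_\Q$-module, $N$ is the sum of the semisimple module $S^{k-2}(2)$ and of the planes
\begin{equation}\label{plane}
\Q_pP\oplus\Q_pX^aP,\qquad P\in S^{a'}(1)\ \text{a monomial},\quad X^aP\in S^{k-2}(2).
\end{equation}
Such a plane is a Tate twist of the extension of $\Q_p$ by $\Q_p(a+1)$ with class $\lambda_as_a$. By Lemma \ref{local} it lies in $\MT_p(\Z)$, and therefore so does $N$. The constituents of $N$ are of the form $\Q_p(r)$ with $r\geq1$, and those with $r=1$ come from the monomials $Y^{a'}$. Let $N_0\subset N$ be the $\G_\Q$-submodule spanned by $S^{k-2}(2)$ and the $X^{a'}$. Its constituents have $r\geq2$, and $\eta(\G_\Q)\subset N_0$. By Lemma \ref{local} again, $N_0\oplus\Q_pe$ lies in $\MT_p(\Z)$. Hence so does $F=N+(N_0\oplus\Q_pe)$, and $F$ is mixed elliptic.

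Now we compute in $\Gr^\infty F$. The Lie algebra $\ft_{*,p}$ annihilates $S^{k-2}(2)$. In the quotient $F/S^{k-2}(2)$ we have $ge=e+\sum_as_{a'}(g)X^{a'}$ for $g\in\G_\Q$. Comparing degrees, we get for each $a\in A$
\[
\sigma_{a'+1}e\equiv\alpha_{a'}X^{a'},\qquad\sigma_{a+1}e\equiv0\pmod{S^{k-2}(2)}.
\]
The plane \eqref{plane} with $P=X^{a'}$ gives $\sigma_{a+1}X^{a'}=\lambda_a\alpha_aX^{k-2}$. Therefore
\[
[\sigma_{a+1},\sigma_{a'+1}]\,e=\alpha_a\alpha_{a'}\lambda_aX^{k-2}.
\]
By \eqref{kill}, the element $\sum_a\rho_a[\sigma_{a+1},\sigma_{a'+1}]$ annihilates $e$. This is the assertion.
\end{proof}

\begin{corollary}\label{lower}
If \eqref{weak} holds, then $\dim_{\Q_p}C\geq\#\mathcal B_k$.
\end{corollary}
\begin{proof}
The bilinear form $\sum_a\alpha_a\alpha_{a'}\lambda_a\rho_a$ on $\Q_p^A$ is non-degenerate. By \eqref{weak} and Proposition \ref{sheaf}, the kernel of the surjection $\Q_p^A\to C$ is orthogonal to $R$. Hence $\dim C\geq\dim R$, and we conclude by Theorem \ref{IT}.
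\end{proof}

\subsection{Cuspidality}
We have $\rH^i(\Gamma,S^{k-2})=0$ for $i\neq1$, because $\mathrm{SL}_2(\Z)$ is virtually free and has no non-zero invariants in $S^{k-2}$. The Hochschild-Serre spectral sequence therefore gives
\[
\rH^2(\Pi,S^{k-2}(2))=\rH^1\bigl(\Q,\rH^1(\Gamma,S^{k-2}(2))\bigr).
\]
By the theory of Eichler, Shimura and Deligne \cite{De69}, there is a decomposition
\[
\rH^1(\Gamma,S^{k-2}(2))\otimes\K=\K(1)\oplus\bigoplus_{f\in\mathcal B_k}V_f(k)
\]
of $\G_\Q$-modules, in which the Hecke operator $T_p$ acts on $V_f(k)$ by $a_p(f)$. The projection to $\K(1)=\rH^1(I,\K(2))$ is restriction to $I$ followed by the $\Pi_\infty$-equivariant ring homomorphism
\[
\mathrm{ev}\colon\bigoplus_nS^n\to\Q_p,\qquad X\mapsto0,\quad Y\mapsto1.
\]
For $\xi\in\rH^2(\Pi,S^{k-2}(2))\otimes\K$, let $\xi_f\in\rH^1(\Q,V_f(k))$ denote its $f$-component.

\begin{lemma}\label{cuspidal}
The map $C\otimes\K\to\bigoplus_{f\in\mathcal B_k}\rH^1(\Q,V_f(k))$, $\xi\mapsto(\xi_f)_f$, is injective.
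\end{lemma}
\begin{proof}
The cocycles $\mathrm{ev}(\eps_a)$ and $\mathrm{ev}(\eps_{a'})$ on $\Pi_\infty=I\rtimes\G_\Q$ vanish on $\G_\Q$. So they are determined by their restrictions to $I$, which lie in the line $\Hom(I,\Q_p(1))$. They are therefore linearly dependent, and their cup product in $\rH^2(\Pi_\infty,\Q_p(2))$ vanishes by anticommutativity. Thus $\eps_a\cup\eps_{a'}$ has no component in $\rH^1(\Q,\K(1))$.
\end{proof}

\section{The Bloch-Kato conjecture for full-level cuspforms}\label{sec5}
We use the following standard properties of $V_f$ for $f\in\mathcal B_k$. It is two-dimensional and odd, $V_f^\vee(1)\cong V_f(k)$, and $L(V_f,s)=L(f,s)$. It is unramified outside $p$ and crystalline at $p$, and its Hodge filtration jumps at $0$ and $k-1$. For every prime $\ell$, the geometric Frobenius (the crystalline one if $\ell=p$) has characteristic polynomial $t^2-a_\ell(f)t+\ell^{k-1}$, whose roots have absolute value $\ell^{(k-1)/2}$ \cite{De69,De74,Scho,Sai}. In particular,
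\begin{equation}\label{pure}
1-a_\ell(f)+\ell^{k-1}\neq0\quad\text{and}\quad\rH^0(\Q_\ell,V_f)=0\qquad\text{for all }\ell,
\end{equation}
so Lemma \ref{local} applies to $V_f(k)$. Finally, in a suitable basis the image of $\G_\infty$ contains an open subgroup of $\mathrm{SL}_2(\Z_p)$ (Ribet \cite{Rib}; see \cite[12.8]{Kat04}).

\subsection{Kato's Euler system}
For $r\geq2$, let $\Pi_r$ be the kernel of $\Pi\to\mathrm{GL}(\Lambda/p^r\Lambda)$. This is the fundamental group of the modular curve $Y(p^r)$. The units $\theta(X+p^r\Lambda)$ and $\theta(Y+p^r\Lambda)$ are the values of ${}_c\theta_E$ at the universal basis of $E[p^r]$, that is, the Siegel units ${}_cg_{1/p^r,0}$ and ${}_cg_{0,1/p^r}$ of \cite[1.4]{Kat04}. For $a\in A$, Kato \cite[8.4, 8.9]{Kat04} forms the classes
\begin{equation}\label{kato}
\Cor_{\Pi_r}^{\Pi_2}\Bigl(\kappa_r\bigl(\theta(X+p^r\Lambda)\bigr)\cup\kappa_r\bigl(\theta(Y+p^r\Lambda)\bigr)\otimes X^aY^{a'}\Bigr)
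\end{equation}
in $\rH^2(\Pi_2,\Sym^{k-2}(\Lambda/p^r\Lambda)(2))$. He applies the Hochschild-Serre map of $Y(p^2)$, passes to the limit over $r$, and takes the trace to level one. We denote the $f$-component of the result by
\[
z_a(f)\in\rH^1(\Q,V_f(k)).
\]
In Kato's notation, this is the construction with parameters $(k,r,r')=(k,0,a+1)$, $d=c$, $\xi=1\in\mathrm{SL}_2(\Z)$ and $S=\{p\}$.

\begin{theorem}[Kato {\cite[Proposition 8.10, Example 13.3]{Kat04}}]\label{ES}
The class $z_a(f)$ is the class over $\Q$ of an Euler system for a $\G_\Q$-stable lattice in $V_f(k)$. The system is defined over the fields $\Q(\mu_n)$ with $n$ prime to $c$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2.3]{Rub}}; see also \cite{Kat99}]\label{bound}
Let $p$ be any prime and let $V$ be an irreducible representation of $\G_\Q$ over $\K$, unramified outside $p$, with $\dim V>1$. Assume that $\dim V/(\tau-1)V=1$ for some $\tau\in\G_\infty$. If a lattice in $V$ has an Euler system whose class over $\Q$ is not torsion, then the map
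\[
\rH^1(\Z[1/p],V^\vee(1))\to\rH^1(\Q_p,V^\vee(1))
\]
is injective.
\end{theorem}

\begin{corollary}\label{one}
If $z_a(f)\neq0$ for some $a\in A$, then $\rH^1(\Q,V_f(k))=\Hf(\Q,V_f(k))$ has dimension one over $\K$.
\end{corollary}
\begin{proof}
By Theorem \ref{ES} and Ribet's theorem, Theorem \ref{bound} applies to $V=V_f(k)$, with $\tau$ acting as a non-trivial unipotent element. By Poitou-Tate duality, $\rH^2(\Z[1/p],V)$ then injects into $\rH^2(\Q_p,V)=\rH^0(\Q_p,V_f)^\vee=0$. As $V$ is odd and $\rH^0(\Q,V)=0$, the global Euler characteristic formula gives $\dim_\K\rH^1(\Z[1/p],V)=1$. Now apply Lemma \ref{local}.
\end{proof}

\subsection{Proof of the main theorem}
The following formula is the counterpart, for our classes $\eps_a$, of the comparison in \cite[Section 5]{Sak}. Its proof is given in the next subsection.

\begin{proposition}\label{compare}
For $a\in A$ and $f\in\mathcal B_k$, we have
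\[
z_a(f)=\bigl(1-a_p(f)+p^{k-1}\bigr)\,(\eps_a\cup\eps_{a'})_f.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_f$ be the image of $C\otimes\K$ in $\rH^1(\Q,V_f(k))$. If $C_f\neq0$, then some $z_a(f)$ is non-zero by Proposition \ref{compare} and \eqref{pure}. In that case Corollary \ref{one} shows that $C_f=\Hf(\Q,V_f(k))$ is a line. So $\dim C_f\leq1$ for every $f$. On the other hand, Lemma \ref{cuspidal} and Corollary \ref{lower} give
\[
\sum_{f\in\mathcal B_k}\dim_\K C_f\geq\dim_{\Q_p}C\geq\#\mathcal B_k.
\]
Hence no $C_f$ is zero, and $\dim_\K\Hf(\Q,V_f^\vee(1))=1$ for all $f\in\mathcal B_k$. Moreover, $\rH^0(\Q,V_f^\vee(1))=0$ by irreducibility.

On the analytic side, $(2\pi)^{-s}\Gamma(s)L(f,s)$ is entire and invariant up to sign under $s\mapsto k-s$. It is non-zero at $s=k$, where the Euler product converges absolutely, and hence at $s=0$. Since the Gamma function has a simple pole at $0$, we obtain $\ord_{s=0}L(f,s)=1$.
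\end{proof}

\subsection{Lattices and the proof of Proposition \ref{compare}}\label{euler}
Using the product of measures, we regard $\nu\cup\nu$ as a class with values in measures on $(\Lambda_\Q\setminus\{0\})^2$. For a locally constant function $\phi\colon\Lambda\times\Lambda\to\Z$ invariant under an open subgroup $\Pi'\subset\Pi$, put
\[
J(\phi)=\int_{\Lambda\times\Lambda}\phi(x,y)\,x^ay^{a'}\,d(\nu\cup\nu)\in\rH^2\bigl(\Pi',\Sym^{k-2}(\Lambda)(2)\bigr).
\]
Since $\nu\cup\nu$ is defined on all of $\Pi$, the projection formula gives
\begin{equation}\label{proj}
\Cor_{\Pi'}^{\Pi''}J(\phi)=J\Bigl(\sum_{g\in\Pi''/\Pi'}g\phi\Bigr)\qquad(\Pi'\subset\Pi''\subset\Pi).
\end{equation}

Put $B_r=(X+p^r\Lambda)\times(Y+p^r\Lambda)$, and let $B\subset\Lambda\times\Lambda$ be the set of bases of $\Lambda$. On $B_r$ we have $x^ay^{a'}\equiv X^aY^{a'}$ modulo $p^r$, so the class inside the corestriction in \eqref{kato} is $J(1_{B_r})$ modulo $p^r$. The translates of $B_r$ under $\Pi_2/\Pi_r$ partition $B_2$, and the translates of $B_2$ under $\Pi/\Pi_2$ partition $B$. By \eqref{proj}, the class \eqref{kato} is $J(1_{B_2})$ modulo $p^r$, and
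\[
z_a(f)=J(1_B)_f.
\]

Let $L$ run over the $p+1$ sublattices of index $p$ in $\Lambda$. Two vectors $x,y\in\Lambda$ lie together in $0$, $1$ or $p+1$ of them, according as they span a subspace of $\Lambda/p\Lambda$ of dimension $2$, $1$ or $0$. Therefore
\begin{equation}\label{mobius}
1_B=1_{\Lambda\times\Lambda}-\sum_L1_{L\times L}+p\,1_{p\Lambda\times p\Lambda}.
\end{equation}
We apply $J$ to each term, with rational coefficients. By definition $J(1_{\Lambda\times\Lambda})=\eps_a\cup\eps_{a'}$, and \eqref{scale} gives $J(1_{p\Lambda\times p\Lambda})=p^{k-2}\,\eps_a\cup\eps_{a'}$.

For the middle term, fix one $L$. Its stabilizer $\Pi_L$ is the fundamental group of the stack $Y_0(p)$. Let $\beta\colon Y_0(p)\to\M$ be the morphism classifying $E_L$, and identify the rational Tate modules of $E_L$ and $E$ by the isogeny $E_L\to E$. Under the Weil pairing this identification is the pull-back along the dual isogeny $E\to E_L$, so that $\Cor_{\Pi_L}^\Pi\circ\beta^*$ is the Hecke operator $T_p$ of \cite{De69}. The definition of $\theta$ involves only the family of curves attached to all lattices in $\Lambda_\Q$, and this family is the same for $E_L$ as for $E$. Hence $\beta^*\nu$ is the restriction of $\nu$ to $\Pi_L$. As $L$ is the Tate module of $E_L$, it follows that
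\[
\beta^*(\eps_a\cup\eps_{a'})=\int_Lx^a\,d\nu\cup\int_Ly^{a'}\,d\nu=J(1_{L\times L}).
\]
The group $\Pi$ permutes the lattices $L$ transitively, so \eqref{proj} gives $J(\sum_L1_{L\times L})=T_p(\eps_a\cup\eps_{a'})$. Thus \eqref{mobius} yields
\[
J(1_B)=(1-T_p+p^{k-1})(\eps_a\cup\eps_{a'}),
\]
and Proposition \ref{compare} follows by taking $f$-components.\qed

\end{document}
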